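\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Improved bounds for cutting glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Improving a construction of Pach and Tardos, we find $n$ disjoint segments in the plane of which at most $n^{\log 3/\log 6}$ can be separated from one another by guillotine cuts. We adapt the recursive method of flattenable arrangements, in the form developed by Kyn\v{c}l for a Ramsey-type problem. We also prove that among any $n$ disjoint compact convex sets in the plane, at least $\sqrt n/34$ can be separated. Thus neither of the exponents $1/3$ and $\log 2/\log 3$, obtained by Pach and Tardos in 2000, is optimal.
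\end{abstract}

\section{Introduction}

In this paper, a {\em family\/} is a finite collection of pairwise disjoint nonempty compact convex sets in the plane. A line {\em splits\/} a family if it meets no member and has at least one member on each side. A family is {\em separable\/} if it has at most one member, or if some line splits it into two separable subfamilies. If the sets are drawn on a sheet of glass, this means that straight edge-to-edge cuts can put each of them, undamaged, on its own piece. Every subfamily of a separable family is separable. The following problem goes back to Urrutia (see~\cite{PT00}): what is the largest number $s(n)$ such that every family of $n$ sets has a separable subfamily of size $s(n)$?

Urrutia asked whether $s(n)$ is linear. Pach and Tardos~\cite{PT00} showed that it is not, by constructing $3^t$ segments of which at most $2^t$ are separable. This gives $s(n)=O(n^{\log 2/\log 3})$, where $\log 2/\log 3>0.6309$. They also proved that $s(n)=\Omega(n^{1/3})$, and obtained the stronger bound $\Omega(n^{1/2})$ for families of segments. As far as we know, none of these estimates has been improved.

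We show that their construction is not optimal.

\begin{theorem}\label{thm_upper}
For every positive integer $t$ there is a family of $6^t$ segments with no separable subfamily of more than $3^t$ members. Consequently, $s(n)<3n^{\log 3/\log 6}\le 3n^{0.6132}$ for every $n$.
\end{theorem}

In Section~\ref{sec_convex} we raise the lower bound for arbitrary convex sets to $s(n)\ge\sqrt n/34$ (Theorem~\ref{thm_lower}). The two results narrow the range for the exponent from $[1/3,\,0.631]$ to $[1/2,\,0.614]$. They do not determine the order of magnitude of $s(n)$, which remains open.

Much more can be separated if the shapes are restricted. A constant fraction is guaranteed for fat sets of similar size~\cite{PT00} and, as shown by Abed et al.~\cite{A15}, for axis-parallel squares of arbitrary sizes. De Berg, Kar, Khan and Kundu~\cite{BKKK26} recently obtained linear bounds for fat convex objects, including discs.

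\section{Proof of Theorem 1}

Pach and Tardos iterate a configuration of three segments, of which only two can be separated. The same kind of recursion had been used by Larman et al.~\cite{LMPT94} and K\'arolyi et al.~\cite{KPT97} to construct segments with few pairwise crossing and few pairwise disjoint members. In each step, every segment is replaced by a very thin copy of a starting configuration, and this copy behaves towards the other copies as a single thick segment. Kyn\v{c}l~\cite{K12} improved those Ramsey-type constructions by choosing starting configurations that cannot be made thin in any obvious way, and flattening them with coordinates that are polynomials in a small parameter. We follow his approach. Since our segments are disjoint, the structure to be preserved is a system of triples instead of an intersection graph.

Three segments form a {\em pinwheel\/} if each of them meets the interior of the convex hull of the other two. No line splits a pinwheel, so a separable family contains none. (This remains true if a cut is allowed to touch the segments or to run along them, and so does Theorem~\ref{thm_upper}.)

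A pinwheel remains a pinwheel when its endpoints are moved slightly. Indeed, suppose that the hull of two segments contains a disc of radius $\rho$ centered at a point of the third. If all endpoints move by less than $\rho/2$, then the new hull contains the concentric open disc of radius $\rho/2$, and the third segment still meets this disc.

In the rest of this section, the indices of points and segments are taken modulo $3$.

\begin{lemma}\label{lem_triangle}
Let $Q_1,Q_2,Q_3$ be non-collinear points. For each $i$, let $X_i$ be a point such that $Q_{i-1}$ lies strictly between $Q_i$ and $X_i$. Then
\begin{enumerate}
\item the points $Q_1,Q_2,Q_3$ lie in the interior of the triangle $X_1X_2X_3$;
\item the segments $Q_1X_1$, $Q_2X_2$, $Q_3X_3$ form a pinwheel.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q_{i-1}=(1-t_i)Q_i+t_iX_i$ with $0<t_i<1$. Substituting these three equations into one another, we express each $Q_i$ as a convex combination of $X_1,X_2,X_3$ with positive coefficients. In particular, $X_1,X_2,X_3$ are not collinear, and the first part follows.

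The point $Q_i$ is an inner point of the side $Q_{i+1}X_{i+1}$ of the triangle $Q_{i+1}X_{i+1}Q_{i-1}$. Hence the open segment $Q_iQ_{i-1}$ lies in the interior of this triangle. The open segment is a part of $Q_iX_i$, and the triangle is contained in the hull of the other two segments.
\end{proof}

We now describe the starting configuration; see Figure~\ref{fig_double}. Take non-collinear points $P_1,P_2,P_3$. Choose points $W_i,V_i,Z_i$ so that for each $i$,
\begin{itemize}
\item $P_i,P_{i-1},W_i,V_i$ are distinct and lie on a line in this order, and
\item $W_{i-1},V_i,Z_i$ are distinct and lie on a line in this order.
\end{itemize}
We call the six segments $a_i=P_iV_i$ and $b_i=W_{i-1}Z_i$ a {\em double pinwheel}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.25]
\coordinate (P1) at (90:0.7);
\coordinate (P2) at (210:0.7);
\coordinate (P3) at (330:0.7);
\coordinate (W1) at ($(P1)!2!(P3)$);
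\coordinate (W2) at ($(P2)!2!(P1)$);
\coordinate (W3) at ($(P3)!2!(P2)$);
\coordinate (V1) at ($(P1)!2.7!(P3)$);
\coordinate (V2) at ($(P2)!2.7!(P1)$);
\coordinate (V3) at ($(P3)!2.7!(P2)$);
\coordinate (Z1) at ($(W3)!1.22!(V1)$);
\coordinate (Z2) at ($(W1)!1.22!(V2)$);
\coordinate (Z3) at ($(W2)!1.22!(V3)$);
\draw[very thick] (P1)--(V1) (P2)--(V2) (P3)--(V3);
\draw (W3)--(Z1) (W1)--(Z2) (W2)--(Z3);
\foreach \p in {P1,P2,P3,W1,W2,W3,V1,V2,V3,Z1,Z2,Z3}
  \fill (\p) circle (1.3pt);
\node[left] at (P1) {$P_1$};
\node[below] at (P2) {$P_2$};
\node[right] at (P3) {$P_3$};
\node[right] at (W1) {$W_1$};
\node[above left] at (W2) {$W_2$};
\node[below left] at (W3) {$W_3$};
\node[below left] at (V1) {$V_1$};
\node[right] at (V2) {$V_2$};
\node[above left] at (V3) {$V_3$};
\node[right] at (Z1) {$Z_1$};
\node[right] at (Z2) {$Z_2$};
\node[left] at (Z3) {$Z_3$};
\end{tikzpicture}
\end{center}
\caption{A double pinwheel. The segments $a_1,a_2,a_3$ are drawn bold.}
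\label{fig_double}
\end{figure}

\begin{lemma}\label{lem_double}
Every double pinwheel has the following properties.
\begin{enumerate}
\item A common point of two of its segments is an endpoint of one of them.
\item Any four of its segments include a pinwheel.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments $a_{i-1}$ and $a_i$ meet only at $P_{i-1}$, which is an endpoint of $a_{i-1}$. The three rays from $P_i$ through $P_{i-1}$ divide the exterior of the triangle $P_1P_2P_3$ into three convex angles. The open segment $W_{i-1}V_i$ lies in the interior of the angle with apex $P_{i-1}$. So these three open segments avoid each other and all the segments $a_j$.

By Lemma~\ref{lem_triangle}, all the points $P_j$, and hence all the points $W_j$, lie in the interior of the triangle $T=V_1V_2V_3$. Therefore the segment $V_iZ_i$ lies in the angle vertically opposite to the angle of $T$ at $V_i$. These three opposite angles are pairwise disjoint, and each of them meets $T$ only at its apex. It follows that $b_i$ meets the other five segments only at $W_{i-1}$, where it ends on $a_{i-1}$, and at $V_i$, where $a_i$ ends on it. This proves the first part.

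For the second part, we show that for each $i$, both
\[
A_i=\{a_{i-1},a_i,b_i\}\qquad\text{and}\qquad B_i=\{a_{i-1},b_i,b_{i+1}\}
\]
are pinwheels. The points $P_{i-1},W_{i-1},V_i$ are not collinear. The segment $a_{i-1}$ starts at $P_{i-1}$ and passes through $W_{i-1}$, the segment $b_i$ starts at $W_{i-1}$ and passes through $V_i$, and $a_i$ starts at $V_i$ and passes through $P_{i-1}$. So $A_i$ is a pinwheel by the second part of Lemma~\ref{lem_triangle}.

For $B_i$ we check the three conditions directly. The first two use the first part of Lemma~\ref{lem_triangle}.
\begin{itemize}
\item The point $P_{i-1}\in a_{i-1}$ lies in the interior of the triangle $W_{i-1}V_iV_{i+1}$, which is contained in $\conv(b_i\cup b_{i+1})$.
\item The point $P_{i-1}$ lies in the interior of the triangle $V_{i-1}W_iV_{i+1}$, which is contained in $\conv(a_{i-1}\cup b_{i+1})$. So does the point $W_{i-1}\in b_i$, since it lies strictly between $P_{i-1}$ and $V_{i-1}$.
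\item The point $W_i\in b_{i+1}$ lies strictly between $P_{i-1}$ and the inner point $V_i$ of $b_i$. Hence it lies in the interior of the triangle $P_{i-1}W_{i-1}Z_i$, which is contained in $\conv(a_{i-1}\cup b_i)$.
\end{itemize}

Now take any four of the segments. If they include $a_1,a_2,a_3$, then they include some $A_i$. If they include $b_1,b_2,b_3$, then they include some $B_i$. Otherwise they consist of $a_{i-1}$ and $a_i$, for some $i$, and two of the segments $b_j$. If $b_i$ is one of these, we get $A_i$. If not, we get $B_{i+1}=\{a_i,b_{i+1},b_{i+2}\}$.
\end{proof}

An {\em $(n,k)$-arrangement\/} is a family of $n$ pairwise disjoint segments such that any $k+1$ of them include a pinwheel. Such a family has no separable subfamily of more than $k$ members. We say that it is {\em $\delta$-flat\/} if each segment has one endpoint at distance less than $\delta$ from $(0,0)$ and the other at distance less than $\delta$ from $(1,0)$.

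The next lemma makes the recursion possible.

\begin{lemma}\label{lem_flat}
For every $\delta>0$ there is a $\delta$-flat $(6,3)$-arrangement.
\end{lemma}

Squeezing Figure~\ref{fig_double} by an affine map is not enough. It makes the configuration thin, but it does not make the six segments nearly coincide. We have to change the proportions of the configuration as well.

\begin{proof}
For $0<\varepsilon<1$, consider the points in Table~\ref{tab_flat}.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{l|l|l|l|l}
$i$ & $P_i$ & $W_i$ & $V_i$ & $Z_i$\\
\hline
$1$ & $(0,0)$ & $(1+2\varepsilon,0)$ & $(1+3\varepsilon,0)$ & $(1+4\varepsilon+2\varepsilon^2,\,-\varepsilon^3)$\\
$2$ & $(1,\varepsilon^3)$ & $(-\varepsilon,-\varepsilon^4)$ & $(-2\varepsilon,-2\varepsilon^4)$ & $(-3\varepsilon-4\varepsilon^2,\,-2\varepsilon^4-2\varepsilon^5)$\\
$3$ & $(1+\varepsilon,0)$ & $(\varepsilon,\varepsilon^2)$ & $(0,\varepsilon^2+\varepsilon^3)$ & $(1,\,\varepsilon+2\varepsilon^2+2\varepsilon^3)$
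\end{tabular}
\end{center}
\caption{A flattened double pinwheel.}
\label{tab_flat}
\end{table}

The points $P_1,P_2,P_3$ are not collinear. For $i=1,2,3$, the points $P_i,P_{i-1},W_i,V_i$ lie in this order on the lines
\[
y=0,\qquad y=\varepsilon^3x,\qquad y=\varepsilon^2(1+\varepsilon-x),
\]
respectively. Moreover,
\[
Z_1=V_1+\varepsilon(V_1-W_3),\quad
Z_2=V_2+\varepsilon(V_2-W_1),\quad
Z_3=V_3+\varepsilon^{-1}(V_3-W_2).
\]
So the table defines a double pinwheel.

As $\varepsilon$ tends to $0$, the points $P_1,V_2,V_3,W_3,Z_2,W_2$ tend to $(0,0)$, and the points $V_1,P_2,P_3,Z_1,W_1,Z_3$ tend to $(1,0)$. Each of these two lists contains one endpoint of each of $a_1,a_2,a_3,b_1,b_2,b_3$, in this order. Fix $\varepsilon$ so that all twelve points are at distance less than $\delta$ from their limits.

Finally, shorten each segment slightly at both ends. By Lemma~\ref{lem_double}, the segments become pairwise disjoint. If the change is small enough, all pinwheels are preserved and the resulting $(6,3)$-arrangement is $\delta$-flat.
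\end{proof}

We can now prove Theorem~\ref{thm_upper} by constructing a $(6^t,3^t)$-arrangement $M_t$ for every $t$. Lemma~\ref{lem_flat} provides $M_1$. Given $M_{t-1}$, choose $\eta>0$ so that moving its endpoints by less than $\eta$ keeps the segments disjoint and preserves all pinwheels. Let $L$ be the length of its longest segment, and let $F$ be an $(\eta/L)$-flat $(6,3)$-arrangement. Replace each segment of $M_{t-1}$ by the image of $F$ under a similarity that sends $(0,0)$ and $(1,0)$ to its endpoints. We obtain a family $M_t$ of $6^t$ pairwise disjoint segments.

Consider $3^t+1$ segments of $M_t$. If four of them belong to the same copy of $F$, then these four include a pinwheel. Otherwise the segments come from more than $3^{t-1}$ copies. Three of these copies replace the segments of a pinwheel in $M_{t-1}$, and any three segments taken one from each of them again form a pinwheel. Hence $M_t$ is a $(6^t,3^t)$-arrangement.

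For general $n\ge2$, take $n$ segments of $M_t$, where $t=\lceil\log n/\log 6\rceil$. This gives $s(n)\le 3^t<3n^{\log 3/\log 6}$. The case $n=1$ is trivial.\qed

\section{Separating arbitrary convex sets}\label{sec_convex}

The previous section uses only segments, and one may wonder how much more can be gained from other convex sets. We show that no choice of shapes brings the exponent below $1/2$.

\begin{theorem}\label{thm_lower}
Every family of $n$ pairwise disjoint compact convex sets in the plane has a separable subfamily with at least $\sqrt n/34$ members.
\end{theorem}

We cannot rely on finding a cut with many sets on both sides. An example of Villanger (see Tverberg~\cite{T79}) consists of arbitrarily many disjoint segments, no two of which can be separated from two others by a line. Instead, we reduce the theorem to a statement about sets that meet a common line, and prove that statement using a partial order.

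A family is {\em stabbed\/} if its members are convex polygons, and the $y$-axis meets the interior of each of them and contains none of their vertices.

\begin{proposition}\label{prop_stabbed}
Every stabbed family of $n$ polygons has a separable subfamily with at least $\sqrt n/17$ members.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm_lower}}

We may enlarge the sets to pairwise disjoint convex polygons with nonempty interiors. Assuming Proposition~\ref{prop_stabbed}, we proceed by induction on $n$.

Let $x_0$ be the smallest number such that at most $n/2$ polygons are contained in the half-plane $x>x_0$. Then more than $n/2$ polygons are contained in the half-plane $x\ge x_0$. So a vertical line $\ell$ slightly to the right of $x=x_0$ contains no vertex and has at most $n/2$ polygons strictly on each side.

If $\ell$ meets at least $n/4$ polygons, Proposition~\ref{prop_stabbed} gives a separable subfamily of size at least $\sqrt n/34$. Otherwise more than $n/4$ polygons lie strictly on each side of $\ell$. We cut along $\ell$ and apply induction to both sides, obtaining at least $2\sqrt{n/4}/34=\sqrt n/34$ separable polygons.\qed

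\subsection{Proof of Proposition~\ref{prop_stabbed}}

We always number the members $K_1,K_2,\dots$ of a stabbed family from bottom to top along the $y$-axis. Let $I_j$ be the intersection of $K_j$ with the $y$-axis, and let $[l_j,r_j]$ be the projection of $K_j$ to the $x$-axis. Thus $l_j<0<r_j$. The words ``above'' and ``below'' are meant strictly. We will repeatedly use the following observation.

\begin{quote}
$(*)$ Let $J$ be an interval containing $0$, and let $\ell$ be a non-vertical line whose intersection with the strip $J\times\mathbb R$ is contained in $K_j$. Then within this strip, $K_i$ lies below $\ell$ for $i<j$ and above $\ell$ for $i>j$.
\end{quote}
Indeed, the part of $K_i$ in the strip is convex, avoids $\ell$, and contains $I_i$.

A {\em right wall\/} of $K_j$ is a non-vertical line such that within the half-plane $x\le r_j$, every $K_i$ with $i<j$ lies below it and every $K_i$ with $i>j$ lies above it. A {\em left wall\/} is defined in the same way, using the half-plane $x\ge l_j$. A wall of $K_j$ may cut through $K_j$, and it remains a wall in every subfamily containing $K_j$.

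\begin{lemma}\label{lem_walls}
Consider a stabbed family of $q\ge1$ polygons. If all of them have right walls, or all of them have left walls, then the family has a separable subfamily with at least $(q+3)/6$ members.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider right walls. We use induction on $q$. For $q\le3$ a single polygon suffices, so let $q\ge4$. We repeatedly delete a polygon $K_j$ with the largest $r_j$. We stop after deleting a polygon that was neither the lowest nor the highest in the current family, and in any case after three deletions.

Suppose that the last deleted polygon was neither the lowest nor the highest. Then its wall splits the remaining polygons into two nonempty subfamilies, of sizes $q_1$ and $q_2$ with $q_1+q_2\ge q-3$. By induction, we can separate at least $(q_1+3)/6+(q_2+3)/6\ge(q+3)/6$ polygons.

Otherwise three polygons were deleted, and two of them were deleted from the same end, say from the top. Let these be $K_k$ and, later, $K_j$, so that $k>j$. Let $\Delta$ be the set of points with $x\le r_j$ that lie below the wall of $K_j$. This convex set contains all the $q-3$ remaining polygons and is disjoint from $K_k$. Hence some line strictly separates $K_k$ from the convex hull of the remaining polygons. By induction, we can separate at least $1+q/6$ polygons.
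\end{proof}

Now consider a stabbed family of $n$ polygons. Let $u_j$ and $d_j$ be the slopes of the upper and the lower edge of $K_j$ crossing the $y$-axis. Reflection in the $y$-axis changes the signs of these slopes, so we may assume that $d_j\le u_j$ holds for at least $n/2$ polygons. We discard the others.

The polygon $K_j$ lies between the lines containing these two edges. This has the following consequences for a line $\ell$ of slope $m$.
\begin{enumerate}
\item[(U)] Suppose that $\ell$ meets the $y$-axis above $I_j$. If $m\le u_j$, then $K_j$ lies below $\ell$ for $x\le0$. If $m\ge u_j$, then $K_j$ lies below $\ell$ for $x\ge0$.
\item[(D)] Suppose that $\ell$ meets the $y$-axis below $I_j$. If $m\ge d_j$, then $K_j$ lies above $\ell$ for $x\le0$. If $m\le d_j$, then $K_j$ lies above $\ell$ for $x\ge0$.
\end{enumerate}

Fix a rightmost point of $K_j$. The line joining it to the top of $I_j$ has slope at most $u_j$, and the line joining it to the bottom of $I_j$ has slope at least $d_j$. So some line $\lambda_j$ through this point meets $I_j$ and has slope $m_j$ satisfying
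\[
d_j\le m_j\le u_j .
\]
The line $\lambda_j$ runs inside $K_j$ for $0\le x\le r_j$. Let $\lambda'_j$ be the parallel line through a leftmost point of $K_j$. Since $d_j\le m_j\le u_j$, the part of $K_j$ with $x\le0$ lies in the closed strip formed by the lines of slope $m_j$ that meet $I_j$. Hence $\lambda'_j$ also meets $I_j$, and it runs inside $K_j$ for $l_j\le x\le0$.

For $i<j$, write $K_i\prec K_j$ if $m_i\le m_j$ and, in the half-plane $x\ge0$, the polygon $K_i$ lies below $\lambda_j$ and the polygon $K_j$ lies above $\lambda_i$. If $K_i\prec K_j\prec K_k$, then for $x\ge0$ the line $\lambda_i$ lies below $\lambda_j$, which lies below $\lambda_k$. It follows that $K_i\prec K_k$, so $\prec$ is a partial order. By Dilworth's theorem~\cite{D50}, a partial order on $N$ elements has a chain or an antichain of size at least $\sqrt N$. We thus get a chain or an antichain of size $q\ge\sqrt{n/2}$, and we renumber its members as $K_1,\dots,K_q$.

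We show that in both cases at least $q/12$ of these polygons are separable. This is sufficient, since $12\sqrt2<17$. We may assume that $q\ge2$.

\medskip
\noindent{\bf The case of a chain.} We keep the polygons with odd indices, and claim that $\lambda'_j$ is a left wall of $K_j$ in this subfamily. For $l_j\le x\le0$, the required condition follows from $(*)$. For $x\ge0$ and $i\le j-2$, the polygon $K_i$ lies below $\lambda_{j-1}$. This line lies below $\lambda'_j$ for $x\ge0$, since it meets the $y$-axis lower and $m_{j-1}\le m_j$. Symmetrically, for $x\ge0$ and $i\ge j+2$, the polygon $K_i$ lies above $\lambda_{j+1}$ and hence above $\lambda'_j$. Lemma~\ref{lem_walls} now gives at least $q/12$ separable polygons.

\medskip
\noindent{\bf The case of an antichain.} Let $i<j$. Each of the inequalities $u_i\le m_j$ and $m_i\le d_j$ implies that $m_i\le m_j$. By (U), the first also implies that $K_i$ lies below $\lambda_j$ for $x\ge0$. By (D), the second implies that $K_j$ lies above $\lambda_i$ for $x\ge0$. Since $K_i\not\prec K_j$, we obtain the following for all $i<j$.
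\begin{enumerate}
\item[(a)] If $u_i\le m_j$, then $K_j$ has a point with $x\ge0$ on or below $\lambda_i$.
\item[(b)] If $m_i\le d_j$, then $K_i$ has a point with $x\ge0$ on or above $\lambda_j$.
\item[(c)] We have $d_j<u_i$, as otherwise both inequalities would hold.
\end{enumerate}

Form the pairs $\{K_1,K_2\},\{K_3,K_4\},\dots$, and from each pair keep one polygon that reaches no farther to the right than its partner. We claim that each of the $\lfloor q/2\rfloor$ kept polygons has a right wall in the family of kept polygons. By Lemma~\ref{lem_walls}, this gives at least $(\lfloor q/2\rfloor+3)/6\ge q/12$ separable polygons.

Consider a pair $\{K_j,K_{j+1}\}$. Reflection in the $x$-axis reverses the numbering and preserves all our assumptions. So we may suppose that the kept polygon is $K_j$, and thus $r_j\le r_{j+1}$. Call a non-vertical line {\em good\/} if within the strip $0\le x\le r_j$, every $K_i$ with $i<j$ lies below it and every $K_k$ with $k>j+1$ lies above it. Regarded as affine functions, the good lines form a convex set, so their slopes form an interval $G$. By $(*)$, every line that runs inside $K_j$, or inside $K_{j+1}$, for $0\le x\le r_j$ is good. In particular, $m_j,m_{j+1}\in G$.

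We first show that $G$ meets $(-\infty,u_i]$ for every $i<j$. We may assume that both $m_j$ and $m_{j+1}$ are greater than $u_i$. By (a), the polygon $K_{j+1}$ has a point $p$ with $x(p)\ge0$ on or below $\lambda_i$. For $0\le x\le r_j$, the polygon $K_{j+1}$ lies above $\lambda_j$ by $(*)$, and $\lambda_j$ lies above $\lambda_i$ because $m_j>u_i\ge m_i$. Therefore $x(p)>r_j$, and a line joining a point of $I_{j+1}$ to $p$ is good. This line starts above $\lambda_i$ and reaches it at some $x>0$, so its slope is less than $m_i\le u_i$.

Next we show that $G$ meets $[d_k,\infty)$ for every $k>j+1$. We may assume that $m_j<d_k$. By (b), the polygon $K_j$ has a point $p$ with $x(p)\ge0$ on or above $\lambda_k$. Since $x(p)\le r_j\le r_{j+1}$, the point $p$ lies below $\lambda_{j+1}$ by $(*)$. So $\lambda_{j+1}$ is below $\lambda_k$ at $x=0$ and above it at $x=x(p)$. Hence $m_{j+1}>m_k\ge d_k$.

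Together with (c), this shows that the intervals
\[
G,\qquad(-\infty,u_i]\ \text{ for } i<j,\qquad[d_k,\infty)\ \text{ for } k>j+1
\]
intersect pairwise. Thus they have a common point $m$. Let $\ell$ be a good line of slope $m$. By (U) and (D), the polygons $K_i$ with $i<j$ lie below $\ell$, and the polygons $K_k$ with $k>j+1$ lie above $\ell$, also for $x\le0$. Hence $\ell$ is a right wall of $K_j$ in the family of kept polygons. This completes the proof of Proposition~\ref{prop_stabbed}.\qed

\end{document}
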